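\documentclass{amsart}
\usepackage{amssymb}
\usepackage{shuffle}

\title[Shuffle product at complex points]
{Shuffle product of desingularized multiple zeta functions at all complex points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\deszeta}{\zeta^{\rm des}}
\newcommand{\hatH}{\widehat{\mathcal H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\veck}{{\bf k}}
\newcommand{\vecl}{{\bf l}}
\newcommand{\vecn}{{\bf n}}
\newcommand{\vecs}{{\bf s}}
\newcommand{\vecv}{{\bf v}}
\newcommand{\vecw}{{\bf w}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
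\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\begin{abstract}
Komiyama and Shinohara proved a shuffle product formula for desingularized multiple zeta functions at integer points. We extend it to all complex points, in every depth. We give a closed formula as an absolutely convergent series, and a recursive formula with entire coefficients which reduces to their finite formula at every integer point. Both are identities in a completed shuffle algebra, and we determine all pairs of complex indices whose product in this algebra is a finite sum.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The subject of this paper is the {\it desingularized multiple zeta function} (desingularized MZF) of Furusho, Komori, Matsumoto and Tsumura (\cite{FKMT}). For $\re s_1,\dots,\re s_r>0$ it is given by
\begin{equation}\label{eqn:real integral}
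 \deszeta_r(s_1,\dots,s_r)
 =\int_{(0,\infty)^r}\prod_{\nu=1}^r h(t_\nu+\cdots+t_r)
   \prod_{\nu=1}^r\frac{t_\nu^{s_\nu-1}}{\Gamma(s_\nu)}\,dt_\nu,
\end{equation}
where
\[
 h(x):=\frac1{e^x-1}-\frac{xe^x}{(e^x-1)^2}.
\]
The following facts are proved in \cite{FKMT}.
\begin{enumerate}
 \item[(i)] The function $\deszeta_r$ extends to an entire function on $\C^r$.
 \item[(ii)] It is a finite combination of shifted Euler--Zagier MZFs with polynomial coefficients. For example, $\deszeta_1(s)=(1-s)\zeta(s)$.
\end{enumerate}

By (i), the product $\deszeta_p(\vecs)\deszeta_q(\vecw)$ is defined for all $\vecs\in\C^p$ and $\vecw\in\C^q$, so one may ask for a shuffle product formula at every point. Two cases are known. Komiyama (\cite[Theorem 2.7]{Ko2}, extending \cite{Ko1}) found a finite formula for $\vecs\in\C^p$ and $\vecw\in\Z_{\le0}^q$. Komiyama and Shinohara then treated all integer points, using the product $\shuffle_0$ and the algebra $\mathcal H$ of Ebrahimi-Fard, Manchon and Singer (\cite{EMS}), which we recall in \S\ref{subsec:integer shuffle}.

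\bigskip
\noindent
\textbf{Theorem} (\cite{KS1})\textbf{.}
\textit{The values of the desingularized MZFs at integer points define a $\Q$-algebra homomorphism $(\mathcal H,\shuffle_0)\to\R$.}
\bigskip

In both results, one of the two indices at least has to be integral. For the ordinary MZFs, the same two authors later obtained shuffle relations in complex variables as iterated infinite series (\cite{KS2}). These are proved in the region where $\re s_p,\re w_q>1$ and all other real parts are at least $1$.

We show that the desingularized MZFs need no restriction on the indices. Write $(a)_n:=a(a+1)\cdots(a+n-1)$ and $|\vecn|:=n_1+\cdots+n_q$.

\bigskip
\noindent
\textbf{Theorem \ref{thm:closed formula}.}
\textit{For all $\vecs\in\C^p$ and $\vecw\in\C^q$, we have
\[
 \deszeta_p(\vecs)\deszeta_q(\vecw)
 =\sum_{\vecn\in\N_0^q}\prod_{\nu=1}^q\frac{(w_\nu)_{n_\nu}}{n_\nu!}\,
  \deszeta_{p+q}(s_1,\dots,s_{p-1},s_p-|\vecn|,w_1+n_1,\dots,w_q+n_q).
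\]
The series converges absolutely and locally uniformly on $\C^{p+q}$.}
\bigskip

For $\vecw\in\Z_{\le0}^q$ the series terminates and becomes Komiyama's formula. It does not terminate at positive integer points. Our second formula does, and it contains the theorem of \cite{KS1} term by term.

\bigskip
\noindent
\textbf{Theorem \ref{thm:recursion}.}
\textit{An explicit recursion with entire coefficients expresses $\deszeta_p(\vecs)\deszeta_q(\vecw)$, on the whole of $\C^{p+q}$, as a convergent iterated series in $\deszeta_{p+q}$. At every integer point this series reduces to the finite sum given by $\vecs\shuffle_0\vecw$.}
\bigskip

Both formulas evaluate a single product, which is determined by $\shuffle_0$ and continuity.

\bigskip
\noindent
\textbf{Theorem \ref{thm:completion}.}
\textit{There is a commutative, associative algebra $\hatH$, obtained by completing an image of $\mathcal H\otimes\C$, which contains an element $[\vecs]$ for every complex index $\vecs$. The homomorphism of \cite{KS1} extends uniquely to a continuous homomorphism $\hatH\to\C$, and this sends $[\vecs]$ to $\deszeta_r(\vecs)$.}
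\bigskip

Finally, we prove that infinite series cannot be avoided: the two known cases account for all finite shuffle formulas.

\bigskip
\noindent
\textbf{Theorem \ref{thm:finite}.}
\textit{The product of $[\vecs]$ and $[\vecw]$ in $\hatH$ is a finite linear combination of elements $[\vecv]$ if and only if both indices are integral, or one of $[\vecs]$, $[\vecw]$ is a finite linear combination of elements $[\vecl]$ with non-positive integer entries.}
\bigskip

The proofs rest on an integral representation of $\deszeta_r$ which converges on all of $\C^r$ (Proposition \ref{prop:contour}). It is a multiple version of Jensen's classical formula for $(s-1)\zeta(s)$ (see \cite[\S11]{Lu}), whose kernel was used by Ruijsenaars for the Barnes zeta functions (\cite{Ru}). It reduces our problem to identities between products of powers of linear forms. Deriving shuffle relations from such identities is a well-established method for integer exponents (\cite{KMT}, \cite{GX}, \cite{GHXZ}). Our recursion is modelled on the infinite partial fraction decomposition of \cite{KS2}. The coefficients of that decomposition have poles, and we replace them by entire functions.

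The paper is arranged as follows. In \S\ref{sec:deszeta} we fix notation and prove the integral representation. In \S\ref{sec:algebra} we construct $\hatH$. In \S\ref{sec:partial fractions} we prove a partial fraction decomposition with entire coefficients and compare it with $\shuffle_0$. In \S\ref{sec:main} we prove the two product formulas and the finiteness criterion. Of the earlier results on desingularized MZFs, the proofs use only \cite[Theorem 3.4]{FKMT}.

\section{The desingularized MZFs}\label{sec:deszeta}
We recall the desingularized MZFs in \S\ref{subsec:definition} and the product $\shuffle_0$ in \S\ref{subsec:integer shuffle}. The integral representation is proved in \S\ref{subsec:contour}.

\subsection{The Hankel contour integral}\label{subsec:definition}
Let $\mathcal C$ be the Hankel contour, which comes from $+\infty$ along the positive real axis, makes a small positive turn around $0$, and returns to $+\infty$. The following result may be taken as the definition of $\deszeta_r$.

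\begin{prop}[{\cite[Theorem 3.4]{FKMT}}]\label{prop:FKMT}
The function $\deszeta_r$ is entire on $\C^r$. For $s_1,\dots,s_r\notin\Z$, we have
\[
 \deszeta_r(\vecs)=\prod_{\nu=1}^r\frac1{(e^{2\pi is_\nu}-1)\Gamma(s_\nu)}
 \int_{\mathcal C^r}\prod_{\nu=1}^rh(t_\nu+\cdots+t_r)\prod_{\nu=1}^rt_\nu^{s_\nu-1}dt_\nu.
\]
\end{prop}

The function $h$ is holomorphic near $[0,\infty)$ and decays exponentially. Hence, when all $\re s_\nu>0$, we may collapse $\mathcal C$ onto the real axis and obtain \eqref{eqn:real integral}.

\subsection{The shuffle product of integer indices}\label{subsec:integer shuffle}
Let $j,d,y$ be letters with $jd=dj=1$. We identify an index $\veck\in\Z^r$ with the word $j^{k_r}y\cdots j^{k_1}y$. Let $\mathcal W$ be the $\Q$-vector space with basis these words, including the empty word $1$.

The bilinear product $\shuffle_0$ on $\mathcal W$ is defined recursively (\cite{EMS}, \cite[\S2.1]{KS1}). For words $U,V\in\mathcal W$, one sets $1\shuffle_0U=U\shuffle_01=U$ and
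\begin{equation}\label{eqn:rule y}
 yU\shuffle_0V=U\shuffle_0yV=y(U\shuffle_0V).
\end{equation}
In terms of $\omega(a,b):=j^ayU\shuffle_0j^byV$, the remaining rules are
\begin{equation}\label{eqn:rule j}
 \omega(a,b)=
 \begin{cases}
  j\,\omega(a-1,b)+j\,\omega(a,b-1)&(a>0,\ b>0),\\
  d\,\omega(a+1,b)-\omega(a+1,b-1)&(a<0,\ b\ne0),\\
  d\,\omega(a,b+1)-\omega(a-1,b+1)&(a>0,\ b<0).
 \end{cases}
\end{equation}
The algebra $\mathcal H$ is the quotient of $(\mathcal W,\shuffle_0)$ by the ideal generated by the elements
\begin{equation}\label{eqn:Leibniz}
 j^k\{d(U\shuffle_0V)-dU\shuffle_0V-U\shuffle_0dV\}\qquad(k\in\Z,\ U,V\ne1).
\end{equation}
(In \cite{KS1} one starts from all words in $j,d,y$ and also divides out those ending in $j$ or $d$. The result is the same.)

\subsection{An integral representation on the whole space}\label{subsec:contour}
Consider the wedge
\[
 D:=\{\tfrac12+\rho e^{i\phi}\mid\rho\ge0,\ |\phi|\le\pi/6\}.
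\]
It is closed under addition, and its points satisfy $\re z\ge\frac12$ and $|\arg z|\le\pi/6$. We orient $\partial D$ positively and equip it with the complex measure
\[
 d\mu(z):=\frac1{2\pi i}\,\frac{\pi^2z}{\sin^2\pi z}\,dz.
\]
On $\partial D$ we have $|\operatorname{Im}z|=\rho/2$, and so $|\sin\pi z|^{-2}=O(e^{-\pi\rho})$. Therefore
\begin{equation}\label{eqn:M}
 M:=\int_{\partial D}e^{|z|}\,|d\mu(z)|<\infty.
\end{equation}
For $z\in D^r$ and $\vecs\in\C^r$, we put
\[
 N_\nu:=z_1+\cdots+z_\nu,\qquad f_\vecs(z):=N_1^{-s_1}\cdots N_r^{-s_r}.
\]
All powers are principal values.

\begin{prop}\label{prop:contour}
For every $\vecs\in\C^r$, we have
\[
 \deszeta_r(\vecs)=\int_{(\partial D)^r}f_\vecs(z)\,d\mu(z_1)\cdots d\mu(z_r).
\]
\end{prop}

\begin{proof}
Let $x>0$. The residue of $\pi^2ze^{-xz}/\sin^2\pi z$ at $z=n$ is $(1-nx)e^{-nx}$. We close the contour by vertical segments on $\re z=n+\frac12$, where $|\sin\pi z|\ge1$, and let $n\to\infty$. This gives
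\begin{equation}\label{eqn:h}
 \int_{\partial D}e^{-xz}d\mu(z)=\sum_{n\ge1}(1-nx)e^{-nx}=h(x).
\end{equation}
Suppose that all $\re s_\nu>0$. Insert \eqref{eqn:h} into \eqref{eqn:real integral}, and note that
\[
 \sum_\nu z_\nu(t_\nu+\cdots+t_r)=\sum_\nu t_\nu N_\nu.
\]
Since $\re N_\nu\ge\frac12$ and $|\mu|$ is finite, Fubini's theorem allows us to integrate over the $t_\nu$ first. The result is the stated formula. Its right-hand side is entire by \eqref{eqn:M}, because $f_\vecs$ grows polynomially in $z$, locally uniformly in $\vecs$. Hence the formula holds for all $\vecs$.
\end{proof}

\section{Construction of $\hatH$}\label{sec:algebra}
In \S\ref{subsec:space} we introduce a space of functions and prove the estimate behind all our convergence statements. In \S\ref{subsec:words} we realize words with complex exponents in this space.

\subsection{Functions of subexponential growth}\label{subsec:space}
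For $z\in D^r$, put $|z|:=|z_1|+\cdots+|z_r|$. Let $\mathcal F_r$ be the Fr\'echet space of continuous functions $F$ on $D^r$, holomorphic in the interior, such that
\[
 \|F\|_\epsilon:=\sup_{z\in D^r}e^{-\epsilon|z|}|F(z)|<\infty\qquad\text{for every }\epsilon>0.
\]
We set $\mathcal F_0:=\C$. A series $\sum F_k$ {\it converges normally} if $\sum\|F_k\|_\epsilon<\infty$ for every $\epsilon>0$.

Let $\Sym$ denote the average over all permutations of the variables. For $F\in\mathcal F_p$ and $G\in\mathcal F_q$, put
\[
 (F\otimes G)(z):=F(z_1,\dots,z_p)G(z_{p+1},\dots,z_{p+q}).
\]
The pointwise product, $\otimes$ and $\Sym$ are continuous, since
\[
 \|FG\|_{2\epsilon}\le\|F\|_\epsilon\|G\|_\epsilon,\qquad
 \|F\otimes G\|_\epsilon=\|F\|_\epsilon\|G\|_\epsilon,\qquad
 \|\Sym F\|_\epsilon\le\|F\|_\epsilon.
\]
For a non-empty set $S\subset\{1,\dots,r\}$, put $z_S:=\sum_{\nu\in S}z_\nu$. Then $z_S\in D$ and $\frac12\le|z_S|\le|z|$. Thus $z_S^{-s}\in\mathcal F_r$ for all $s\in\C$, and each of its norms is locally bounded in $s$.

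We call $u\in\mathcal F_r$ {\it contracting} if $|u(z)|\le e^{-1/(4|z|)}$ on $D^r$.

\begin{lem}\label{lem:contracting}
The following hold.
\begin{enumerate}
 \item The functions $z_S/z_T$ $(\emptyset\ne S\subsetneq T)$ and $1-1/(2z_S)$ are contracting.
 \item If $F\in\mathcal F_r$ and $u_1,\dots,u_n$ are contracting, then
 \[
  \|Fu_1\cdots u_n\|_{2\epsilon}\le\|F\|_\epsilon\,e^{-\sqrt{\epsilon n}}.
 \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both functions have the form $X/(X+Y)$, with $(X,Y)=(z_S,z_{T\setminus S})$ and $(X,Y)=(z_S-\frac12,\frac12)$ respectively. In each case $X$ and $Y$ lie in the closed sector of half-angle $\pi/6$ around the positive axis, and we have $|Y|\ge\frac12$ and $|X+Y|\le|z|$. The angle between $X$ and $Y$ is at most $\pi/3$, so
\[
 |X+Y|\ge|X|+\tfrac12|Y|\ge|X|+\tfrac14.
\]
Hence $|X/(X+Y)|\le1-1/(4|z|)\le e^{-1/(4|z|)}$.

(2) This follows from $\epsilon|z|+n/(4|z|)\ge\sqrt{\epsilon n}$.
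\end{proof}

In particular, let $u_1,\dots,u_m$ be contracting and let the numbers $c_\vecn$ grow at most polynomially. Then $\sum_\vecn c_\vecn Fu_1^{n_1}\cdots u_m^{n_m}$ converges normally. This applies to binomial series, since $(a)_n/n!=O((n+1)^C)$ locally uniformly in $a$.

\subsection{Words with complex exponents}\label{subsec:words}
For symmetric functions $F\in\mathcal F_p$ and $G\in\mathcal F_q$, we define
\[
 F\shuffle G:=\Sym(F\otimes G).
\]
This product is commutative and associative, with unit $1\in\mathcal F_0$. Let $yF\in\mathcal F_{p+1}$ be the $\shuffle$-product of $F$ with the constant function $1\in\mathcal F_1$. For $p\ge1$ and $c\in\C$, put
\[
 j^cF:=(z_1+\cdots+z_p)^{-c}F,\qquad d:=j^{-1}.
\]
These operators are continuous. The definitions give
\begin{equation}\label{eqn:two rules}
 yF\shuffle G=F\shuffle yG=y(F\shuffle G),\qquad
 d(F\shuffle G)=dF\shuffle G+F\shuffle dG,
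\end{equation}
where $p,q\ge1$ in the second identity.

\begin{defn}
For $\vecs\in\C^r$, we put
\[
 [\vecs]:=j^{s_r}y\cdots j^{s_1}y\,(1)=\Sym f_\vecs\in\mathcal F_r.
\]
The empty index gives $1\in\mathcal F_0$. Let $\hatH_r$ be the closure in $\mathcal F_r$ of the $\C$-span of $\{[\veck]\mid\veck\in\Z^r\}$, and put $\hatH:=\bigoplus_{r\ge0}\hatH_r$. A linear map on $\hatH$ is called continuous if it is so on each $\hatH_r$.
\end{defn}

\begin{thm}\label{thm:completion}
The following hold.
\begin{enumerate}
 \item The space $\hatH$ is a commutative, associative $\C$-algebra under $\shuffle$. The map $\veck\mapsto[\veck]$ induces a $\Q$-algebra homomorphism $\mathcal H\to\hatH$.
 \item We have $[\vecs]\in\hatH_r$ for every $\vecs\in\C^r$, and $j^cy\,\hatH_r\subset\hatH_{r+1}$ for every $c\in\C$.
 \item There is a unique continuous linear map $Z:\hatH\to\C$ with $Z(1)=1$ and $Z([\veck])=\deszeta_r(\veck)$ for all $r\ge1$ and $\veck\in\Z^r$. It is an algebra homomorphism, and
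 \[
  Z([\vecs])=\deszeta_r(\vecs)\qquad(\vecs\in\C^r).
 \]
\end{enumerate}
\end{thm}

\begin{proof}
(1) The linear map on $\mathcal W$ given by $\veck\mapsto[\veck]$ commutes with $j$, $d$ and $y$. By \eqref{eqn:two rules}, the product $\shuffle$ obeys the rules \eqref{eqn:rule y} and \eqref{eqn:rule j}; each line of \eqref{eqn:rule j} is a rearrangement of the Leibniz rule. Induction along the recursion shows that the map carries $\shuffle_0$ to $\shuffle$. It therefore kills the elements \eqref{eqn:Leibniz} and the ideal that they generate. In particular, the span of the $[\veck]$ is closed under $\shuffle$. By continuity, so is $\hatH$.

(2) The binomial theorem gives
\[
 N_\nu^{-s}=2^s\sum_{n\ge0}\frac{(-s)_n}{n!}\Bigl(1-\frac1{2N_\nu}\Bigr)^n,
\]
and this converges normally by Lemma \ref{lem:contracting}. Thus $f_\vecs$ is a limit of polynomials in $N_1^{-1},\dots,N_r^{-1}$. Applying $\Sym$, we get $[\vecs]\in\hatH_r$. The second claim follows from $j^cy[\veck]=[\veck,c]$ and continuity.

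(3) For $F\in\mathcal F_r$, put
\[
 Z(F):=\int_{(\partial D)^r}F(z)\,d\mu(z_1)\cdots d\mu(z_r).
\]
By \eqref{eqn:M}, we have
\begin{equation}\label{eqn:Z bound}
 |Z(F)|\le M^r\|F\|_1,
\end{equation}
so $Z$ is continuous. Since the measure is the same in every variable, $Z(\Sym F)=Z(F)$ and $Z(F\otimes G)=Z(F)Z(G)$. Hence $Z$ is multiplicative for $\shuffle$. Proposition \ref{prop:contour} gives $Z([\vecs])=\deszeta_r(\vecs)$. Uniqueness follows from density.
\end{proof}

\begin{rem}\label{rem:t}
Composing the maps in (1) and (3) recovers the theorem of \cite{KS1}. That paper also studies a deformation $\widehat\zeta^{\rm des}_r(\vecs)(t)$ for $0<t<1$, in which $h(x)$ is replaced by $h(x-\log t)$. By \eqref{eqn:h}, this amounts to replacing $d\mu(z)$ by $t^zd\mu(z)$. So the deformation is also a continuous homomorphism on $\hatH$, and the product formulas of \S\ref{sec:main} hold for it as well.
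\end{rem}

\section{Partial fractions with entire coefficients}\label{sec:partial fractions}
In \S\ref{subsec:decomposition} we decompose the function
\[
 \varphi_{a,b}(u):=u^{-a}(1-u)^{-b}
\]
for arbitrary $a,b\in\C$. In \S\ref{subsec:integer exponents} we show that, for $a,b\in\Z$, the decomposition is exactly the one produced by the rules \eqref{eqn:rule j}.

\subsection{Complex exponents}\label{subsec:decomposition}
We regard $\varphi_{a,b}$ as a function on the plane cut along $(-\infty,0]$ and $[1,\infty)$. Let $\gamma_0$ be the circle with diameter $[-1,\frac12]$, run counterclockwise from $-1$ to $-1$. Let $\gamma_1$ be the circle with diameter $[\frac12,2]$, run clockwise from $2$ to $2$. Each of these paths starts on the lower side of a cut, crosses $(0,1)$ upwards, and ends on the upper side of the same cut.

We define the entire function
\[
 E(a,b):=\frac1{2\pi i}\int_{\gamma_0}\varphi_{a,b}(z)\,dz.
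\]
The substitution $z\mapsto1-z$ shows that the same integral over $\gamma_1$ equals $E(b,a)$. If $a\in\Z$, then $E(a,b)$ is the residue of $\varphi_{a,b}$ at $0$. We also use the entire function
\[
 \theta(b):=\sum_{n\ge1}\Bigl(\frac{\sin\pi b}{\pi(b+n)}\Bigr)^2,
\]
which equals $1$ on $\Z_{<0}$ and $0$ on $\Z_{\ge0}$.

\begin{defn}\label{def:AB}
For $k\in\N_0$, we define entire functions on $\C^2$ by
\begin{align*}
 A_k(a,b)&:=\theta(b)E(a+k+1,b)+(1-\theta(b))E(b,a+k+1),\\
 B_k(a,b)&:=\theta(b)E(a,b+k+1)+(1-\theta(b))E(b+k+1,a).
\end{align*}
\end{defn}

\begin{lem}\label{lem:AB}
The functions $A_k$ and $B_k$ grow at most polynomially in $k$, locally uniformly in $(a,b)$. If $|u|<1$ and $|1-u|<1$, then
\[
 \varphi_{a,b}(u)=\sum_{k\ge0}A_k(a,b)u^k+\sum_{k\ge0}B_k(a,b)(1-u)^k.
\]
\end{lem}

\begin{proof}
For $\gamma\in\{\gamma_0,\gamma_1\}$, put
\[
 A_k^\gamma:=\frac1{2\pi i}\int_\gamma\frac{\varphi_{a,b}(z)}{z^{k+1}}\,dz,\qquad
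 B_k^\gamma:=\frac1{2\pi i}\int_\gamma\frac{\varphi_{a,b}(z)}{(1-z)^{k+1}}\,dz.
\]
Then $A_k=\theta(b)A_k^{\gamma_0}+(1-\theta(b))A_k^{\gamma_1}$, and likewise for $B_k$. It is therefore enough to prove both claims for $A_k^\gamma$ and $B_k^\gamma$.

Let $0<\delta\le\frac12$. Keeping the endpoints fixed, we deform $\gamma$ into a path $\gamma^+$ which runs along the lower side of the cut, then once around a circle, and then back along the upper side. The circle is $|z|=1-\delta$ if $\gamma=\gamma_0$, and $|z-1|=\delta$ if $\gamma=\gamma_1$. In both cases $\gamma^+$ has bounded length and crosses $(0,1)$ at $1-\delta$, and on it we have
\[
 1-\delta\le|z|\le2,\qquad\delta\le|1-z|\le2.
\]
Take $\delta=1/(k+2)$. Then $|z|^{-k-1}\le e$ and $\varphi_{a,b}(z)=O((k+2)^C)$ on $\gamma^+$, locally uniformly in $(a,b)$. This bounds $A_k^\gamma$. Interchanging $z$ and $1-z$, we can also deform $\gamma$ into a path $\gamma^-$ which crosses $(0,1)$ at $\delta$ and satisfies $|1-z|\ge1-\delta$. It gives the same bound for $B_k^\gamma$.

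Now let $0<u<1$, and take $\delta<\min(u,1-u)$. Summing geometric series under the integral sign, we get
\begin{align*}
 \sum_{k\ge0}A_k^\gamma u^k&=\frac1{2\pi i}\int_{\gamma^+}\frac{\varphi_{a,b}(z)}{z-u}\,dz,\\
 \sum_{k\ge0}B_k^\gamma(1-u)^k&=-\frac1{2\pi i}\int_{\gamma^-}\frac{\varphi_{a,b}(z)}{z-u}\,dz.
\end{align*}
The closed path $\gamma^+-\gamma^-$ winds once positively around $u$ and does not cross the cuts. By Cauchy's formula, the two sums add up to $\varphi_{a,b}(u)$. The identity extends to the stated region by analytic continuation.
\end{proof}

\begin{prop}\label{prop:partial fractions}
Let $a,b\in\C$, $|u|<1$ and $|1-u|<1$. Then $\varphi_{a,b}(u)=P_{a,b}(u)+Q_{a,b}(u)$, where
\begin{align*}
 P_{a,b}(u)&:=\sum_{k\ge0}\Bigl\{\frac{(b)_k}{k!}u^{k-a}-A_k(a,b)u^k\Bigr\},\\
 Q_{a,b}(u)&:=\sum_{k\ge0}\Bigl\{\frac{(a)_k}{k!}(1-u)^{k-b}-B_k(a,b)(1-u)^k\Bigr\}.
\end{align*}
\end{prop}

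\begin{proof}
Each of the two binomial series has sum $\varphi_{a,b}(u)$. By Lemma \ref{lem:AB}, the subtracted terms have total sum $\varphi_{a,b}(u)$.
\end{proof}

\begin{rem}
For $\re a<1$, collapsing $\gamma_0$ onto the cut gives
\[
 E(a,b)=\frac{\sin\pi a}{\pi}\int_0^1x^{-a}(1+x)^{-b}dx.
\]
Integrating up to $\infty$ instead would give $\Gamma(a+b-1)/(\Gamma(a)\Gamma(b))$. With this quotient in place of $E$, Proposition \ref{prop:partial fractions} becomes the decomposition of \cite{KS2}. Its coefficients have poles along $a+b\in\Z_{\le0}$, so it cannot be used on the whole space. The function $\theta$ serves only to match the conventions in \eqref{eqn:rule j}. The constant $\frac12$ in its place gives a valid decomposition which is symmetric under $(a,u)\leftrightarrow(b,1-u)$.
\end{rem}

\subsection{Integer exponents}\label{subsec:integer exponents}
For $a,b\in\Z$, we collect equal powers and write
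\[
 P_{a,b}(u)=\sum_{\alpha\in\Z}p_\alpha u^{-\alpha},\qquad
 Q_{a,b}(u)=\sum_{\beta\in\Z}q_\beta(1-u)^{-\beta}.
\]

\begin{prop}\label{prop:integer}
Let $a,b\in\Z$. Only finitely many $p_\alpha$ and $q_\beta$ are non-zero. For all words $U,V\in\mathcal W$, we have the following equality in $\mathcal W$:
\begin{align*}
 j^ayU\shuffle_0j^byV
 &=\sum_\alpha p_\alpha\,j^{a+b-\alpha}y\,(j^\alpha yU\shuffle_0V)\\
 &\quad+\sum_\beta q_\beta\,j^{a+b-\beta}y\,(U\shuffle_0j^\beta yV).
\end{align*}
\end{prop}

\begin{proof}
Suppose first that $b<0$. Then $A_k=E(a+k+1,b)$ is the coefficient of $u^k$ in the Laurent expansion of $\varphi_{a,b}$ at $0$. So $P_{a,b}$ is the principal part of $\varphi_{a,b}$ at $0$. It follows that $Q_{a,b}=\varphi_{a,b}-P_{a,b}$ is a rational function with no finite pole other than $1$, that is, a Laurent polynomial in $1-u$. If $b\ge0$, then $B_k=E(b+k+1,a)$. In the same way, $Q_{a,b}$ is the principal part at $1$, and $P_{a,b}$ is a Laurent polynomial in $u$. This proves the finiteness.

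Put $\omega^*(a,b):=j^{-a-b}\omega(a,b)$. The three rules \eqref{eqn:rule j} become
\begin{align*}
 \omega^*(a,b)&=\omega^*(a-1,b)+\omega^*(a,b-1)&&(a>0,\ b>0),\\
 \omega^*(a,b)&=\omega^*(a+1,b)-\omega^*(a+1,b-1)&&(a<0,\ b\ne0),\\
 \omega^*(a,b)&=\omega^*(a,b+1)-\omega^*(a-1,b+1)&&(a>0,\ b<0).
\end{align*}
The functions $\varphi_{a,b}$ satisfy the same three identities, because $u+(1-u)=1$. We apply these rules until one entry of each pair is zero. This yields finite sums with common coefficients:
\begin{align*}
 \omega^*(a,b)&=\sum_\alpha p'_\alpha\,\omega^*(\alpha,0)+\sum_\beta q'_\beta\,\omega^*(0,\beta),\\
 \varphi_{a,b}(u)&=\sum_\alpha p'_\alpha u^{-\alpha}+\sum_\beta q'_\beta(1-u)^{-\beta}.
\end{align*}
The term belonging to the pair $(0,0)$ may be placed in either sum.

If $b\ge0$, the second entry never becomes negative, so we may assume that only $\beta\ge1$ occurs. Then the sum over $\beta$ is the principal part of $\varphi_{a,b}$ at $1$. If $b<0$ and $a\le0$, only pairs $(0,\beta)$ are reached. If $b<0$ and $a>0$, the first entry never becomes negative. So for $b<0$ we may assume that only $\alpha\ge1$ occurs, and then the sum over $\alpha$ is the principal part at $0$.

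In every case, the first paragraph shows that $p'_\alpha=p_\alpha$ and $q'_\beta=q_\beta$. We finish by multiplying the expression for $\omega^*(a,b)$ by $j^{a+b}$ and using \eqref{eqn:rule y}.
\end{proof}

\section{Main results}\label{sec:main}
Throughout this section, $p,q\ge1$. We prove the closed formula in \S\ref{subsec:closed} and the recursive formula in \S\ref{subsec:recursion}. In \S\ref{subsec:finite} we decide when a finite formula exists.

\subsection{A closed formula}\label{subsec:closed}

\begin{thm}\label{thm:closed formula}
Let $\vecs\in\C^p$ and $\vecw\in\C^q$. For $\vecn\in\N_0^q$, put
\[
 \vecv_\vecn:=(s_1,\dots,s_{p-1},s_p-|\vecn|,w_1+n_1,\dots,w_q+n_q).
\]
Then we have a normally convergent expansion
\begin{equation}\label{eqn:closed in H}
 [\vecs]\shuffle[\vecw]=\sum_{\vecn\in\N_0^q}\prod_{\nu=1}^q\frac{(w_\nu)_{n_\nu}}{n_\nu!}\,[\vecv_\vecn]
\end{equation}
in $\hatH$, and
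\begin{equation}\label{eqn:closed}
 \deszeta_p(\vecs)\deszeta_q(\vecw)
 =\sum_{\vecn\in\N_0^q}\prod_{\nu=1}^q\frac{(w_\nu)_{n_\nu}}{n_\nu!}\,\deszeta_{p+q}(\vecv_\vecn).
\end{equation}
Moreover, $\deszeta_{p+q}(\vecv_\vecn)=O(e^{-\sqrt{|\vecn|/2}})$ locally uniformly in $(\vecs,\vecw)$. Thus \eqref{eqn:closed} converges absolutely and locally uniformly on $\C^{p+q}$.
\end{thm}

\begin{proof}
Put $u_\nu:=N_p/N_{p+\nu}$ for $1\le\nu\le q$. These functions are contracting by Lemma \ref{lem:contracting}(1). Since $z_{p+1}+\cdots+z_{p+\nu}=N_{p+\nu}(1-u_\nu)$, we have
\[
 f_\vecs\otimes f_\vecw=f_{(\vecs,\vecw)}\prod_{\nu=1}^q(1-u_\nu)^{-w_\nu},\qquad
 f_{\vecv_\vecn}=f_{(\vecs,\vecw)}\prod_{\nu=1}^qu_\nu^{n_\nu}.
\]
Expand each factor $(1-u_\nu)^{-w_\nu}$ by the binomial theorem. The resulting series converges normally by Lemma \ref{lem:contracting}(2). Applying $\Sym$ gives \eqref{eqn:closed in H}, and then Theorem \ref{thm:completion}(3) gives \eqref{eqn:closed}. Finally, \eqref{eqn:Z bound} and Lemma \ref{lem:contracting}(2) with $\epsilon=\frac12$ show that
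\[
 |\deszeta_{p+q}(\vecv_\vecn)|\le M^{p+q}\,\|f_{(\vecs,\vecw)}\|_{1/2}\,e^{-\sqrt{|\vecn|/2}}.\qedhere
\]
\end{proof}

\begin{exa}
If $w_\nu=-l_\nu\in\Z_{\le0}$ for all $\nu$, then $(w_\nu)_n/n!=(-1)^n\binom{l_\nu}{n}$. In this case \eqref{eqn:closed} is the finite formula of \cite[Theorem 2.7]{Ko2}.
\end{exa}

\begin{exa}
Take $\vecw=(1,\dots,1)$. The $q$-th power of $[1]$ is $q!\,[1,\dots,1]$, and $\deszeta_1(1)=-1$. So $\deszeta_q(\vecw)=(-1)^q/q!$, and for every $\vecs\in\C^p$ we obtain
\[
 \sum_{\vecn\in\N_0^q}\deszeta_{p+q}(s_1,\dots,s_{p-1},s_p-|\vecn|,1+n_1,\dots,1+n_q)
 =\frac{(-1)^q}{q!}\,\deszeta_p(\vecs).
\]
This is a sum formula valid on the whole space. For a sum formula for the ordinary MZFs in a complex variable, see \cite{HMO}.
\end{exa}

\subsection{Interpolation of the product $\shuffle_0$}\label{subsec:recursion}
Let $\vecs=(\vecs',a)\in\C^p$ and $\vecw=(\vecw',b)\in\C^q$, where $\vecs'$ and $\vecw'$ may be empty.

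\begin{thm}\label{thm:recursion}
The following hold.
\begin{enumerate}
 \item In $\hatH$, we have
 \begin{equation}\label{eqn:recursion}
 \begin{split}
  [\vecs',a]\shuffle[\vecw',b]=\sum_{k\ge0}\Bigl\{
   &\frac{(b)_k}{k!}\,j^{b+k}y\bigl([\vecs',a-k]\shuffle[\vecw']\bigr)\\
   &-A_k(a,b)\,j^{a+b+k}y\bigl([\vecs',-k]\shuffle[\vecw']\bigr)\\
   &+\frac{(a)_k}{k!}\,j^{a+k}y\bigl([\vecs']\shuffle[\vecw',b-k]\bigr)\\
   &-B_k(a,b)\,j^{a+b+k}y\bigl([\vecs']\shuffle[\vecw',-k]\bigr)\Bigr\}.
 \end{split}
 \end{equation}
 Each of the four series converges normally.
 \item Iterating \eqref{eqn:recursion} and applying $Z$ expresses $\deszeta_p(\vecs)\deszeta_q(\vecw)$, on all of $\C^{p+q}$, as an iterated series in $\deszeta_{p+q}$. The arguments are affine functions of $(\vecs,\vecw)$ and the coefficients are entire. Each of the successive summations converges absolutely and locally uniformly.
 \item Let $(\vecs,\vecw)\in\Z^{p+q}$, and collect like terms at each step of the iteration. Then every sum is finite, and the resulting combination of words is the element $\vecs\shuffle_0\vecw$ of $\mathcal W$.
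\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $X:=z_1+\cdots+z_p$, $Y:=z_{p+1}+\cdots+z_{p+q}$ and $u:=X/(X+Y)$. Both $u$ and $1-u$ are contracting. We have $f_\vecs\otimes f_\vecw=F\cdot\varphi_{a,b}(u)$, where
\[
 F:=f_{\vecs'}(z_1,\dots,z_{p-1})\,f_{\vecw'}(z_{p+1},\dots,z_{p+q-1})\,(X+Y)^{-a-b}.
\]
Expand $\varphi_{a,b}(u)$ by Proposition \ref{prop:partial fractions}. By Lemmas \ref{lem:contracting} and \ref{lem:AB}, the four resulting series converge normally, and locally uniformly in $(\vecs,\vecw)$.

For $\alpha\in\C$, the function $Fu^{-\alpha}$ is the product of $(X+Y)^{-(a+b-\alpha)}$ and $f_{(\vecs',\alpha)}\otimes f_{\vecw'}$, and the latter does not involve $z_{p+q}$. Hence
\[
 \Sym(Fu^{-\alpha})=j^{a+b-\alpha}y\bigl([\vecs',\alpha]\shuffle[\vecw']\bigr).
\]
Similarly, with $z_p$ as the missing variable,
\[
 \Sym\bigl(F(1-u)^{-\beta}\bigr)=j^{a+b-\beta}y\bigl([\vecs']\shuffle[\vecw',\beta]\bigr).
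\]
Taking $\alpha=a-k,\,-k$ and $\beta=b-k,\,-k$, we obtain \eqref{eqn:recursion}.

(2) The products on the right of \eqref{eqn:recursion} have total depth $p+q-1$. So after at most $p+q-1$ steps one factor is empty, and only elements $[\vecv]$ with $\vecv\in\C^{p+q}$ remain. The statements on the arguments and coefficients are clear from \eqref{eqn:recursion}. Each summation is the image of a series of the form \eqref{eqn:recursion} under a linear form $Z\circ j^{c_1}y\circ\cdots\circ j^{c_m}y$. This form is continuous, with bounds that are locally uniform in $c_1,\dots,c_m$. The convergence follows.

(3) For $a,b\in\Z$, collecting like terms turns the right-hand side of \eqref{eqn:recursion} into
\[
 \sum_\alpha p_\alpha\,j^{a+b-\alpha}y\bigl([\vecs',\alpha]\shuffle[\vecw']\bigr)
 +\sum_\beta q_\beta\,j^{a+b-\beta}y\bigl([\vecs']\shuffle[\vecw',\beta]\bigr).
\]
By Proposition \ref{prop:integer}, these sums are finite and $\shuffle_0$ satisfies the same recursion. The claim follows by induction on $p+q$.
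\end{proof}

\begin{exa}
For $p=q=1$ and all $a,b\in\C$, we have
\begin{align*}
 \deszeta_1(a)\deszeta_1(b)=\sum_{k\ge0}\Bigl\{
 &\frac{(b)_k}{k!}\deszeta_2(a-k,b+k)+\frac{(a)_k}{k!}\deszeta_2(b-k,a+k)\\
 &-\bigl(A_k(a,b)+B_k(a,b)\bigr)\deszeta_2(-k,a+b+k)\Bigr\}.
\end{align*}
For $a,b\in\N$ this reduces to Euler's decomposition formula. For instance, $A_k(1,1)=B_k(1,1)=1$, so at $a=b=1$ the series telescopes to $2\deszeta_2(1,1)$.
\end{exa}

\begin{rem}
In Theorem \ref{thm:recursion}(2), the summations are to be performed in the order given by the recursion. For $p+q\ge3$, we do not claim that the fully expanded multiple series converges absolutely. Theorem \ref{thm:closed formula} provides an absolutely convergent expansion of the same product.
\end{rem}

\subsection{When the product is a finite sum}\label{subsec:finite}
The monomials in $N_1,\dots,N_r$ span $\C[z_1,\dots,z_r]$. Hence an element of $\hatH_r$ is a finite linear combination of the $[\vecl]$ with $\vecl\in\Z_{\le0}^r$ if and only if it is a polynomial.

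\begin{thm}\label{thm:finite}
For $\vecs\in\C^p$ and $\vecw\in\C^q$, the following are equivalent.
\begin{enumerate}
 \item $[\vecs]\shuffle[\vecw]$ is a finite $\C$-linear combination of elements $[\vecv]$ with $\vecv\in\C^{p+q}$.
 \item Either $(\vecs,\vecw)\in\Z^{p+q}$, or one of $[\vecs]$ and $[\vecw]$ is a polynomial.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). If both indices are integral, (1) follows from Theorem \ref{thm:completion}(1). Otherwise, by commutativity, we may assume that $[\vecw]$ is a combination of $[\vecl]$ with $\vecl\in\Z_{\le0}^q$. The series \eqref{eqn:closed in H} for $[\vecs]\shuffle[\vecl]$ terminates, so (1) holds.

Conversely, assume (1) and $(\vecs,\vecw)\notin\Z^{p+q}$. We may suppose that $\vecs\notin\Z^p$, and we shall prove that $[\vecw]$ is a polynomial. Put $r:=p+q$. For a permutation $\sigma$, write $F^\sigma(z):=F(z_{\sigma(1)},\dots,z_{\sigma(r)})$.

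\smallskip
\noindent{\it Step 1: $\vecw$ is integral.}
Call a product $\prod_Sz_S^{c_S}$ a {\it monomial}, where $S$ runs over the non-empty subsets of $\{1,\dots,r\}$. Its {\it type} is the family $(c_S\bmod\Z)_S$, and its {\it support} is $\{S\mid c_S\notin\Z\}$. Analytic continuation along a small loop around the hyperplane $z_S=0$ multiplies the monomial by $e^{2\pi ic_S}$. Thus different types give different characters of the fundamental group of the complement of these hyperplanes. Consequently, a finite linear relation among monomials holds for each type separately.

Let $\chi$ be the type of $f:=f_\vecs\otimes f_\vecw$. Let $\Sigma$ be the set of permutations $\sigma$ for which $f^\sigma$ has type $\chi$, and put
\[
 C:=\sum_{\sigma\in\Sigma}f^\sigma.
\]
All $f^\sigma$ take the same non-zero value at $(1,\dots,1)$, so $C\ne0$. By (1), $C$ is a linear combination of monomials $f_\vecv^\tau$ of type $\chi$. The sets $S$ occurring in any $f_\vecv^\tau$ form a chain under inclusion, so the support of $\chi$ is a chain. If $\vecw$ had a non-integral entry, this support would contain two disjoint sets. Therefore $\vecw\in\Z^q$. It follows that $\Sigma$ consists of the permutations which preserve $\{1,\dots,\nu\}$ for every $\nu\le p$ with $s_\nu\notin\Z$.

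\smallskip
\noindent{\it Step 2: a restriction on poles.}
Let $m$ be the largest index with $s_m\notin\Z$. Put $S_0:=\{1,\dots,m\}$ and $\Pi:=N_1^{-s_1}\cdots N_m^{-s_m}$. If $f_\vecv^\tau$ has type $\chi$, then $S_0$ belongs to its chain. So $f_\vecv^\tau/\Pi$ is a product of integer powers of forms $z_S$ with $S\subset S_0$ or $S\supset S_0$. Hence
\begin{equation}\label{eqn:no pole}
 \text{the rational function $C/\Pi$ has no pole along $z_T=0$ if $T\cap S_0=\emptyset$.}
\end{equation}

\smallskip
\noindent{\it Step 3: $[\vecw]$ is a polynomial.}
Suppose that it is not. It is a symmetric rational function whose denominator is a product of forms $z_S$. So it has a pole along $z_1+\cdots+z_n=0$ for some $n\le q$. Put $G:=[w_1,\dots,w_n]$. In $\Sym f_\vecw$, only the permutations preserving $\{1,\dots,n\}$ can contribute to this pole. Their total contribution is $G(z_1,\dots,z_n)$ times a rational function with no pole along the hyperplane. Hence $G$ itself has a pole along $z_1+\cdots+z_n=0$.

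Take $T:=\{p+1,\dots,p+n\}$. For $\sigma\in\Sigma$, the function $f^\sigma/\Pi$ can have a pole along $z_T=0$ only if $\sigma(T)=T$. The sum of $f^\sigma/\Pi$ over these $\sigma$ equals $n!\,G(z_{p+1},\dots,z_{p+n})\,R$, where
\[
 R:=\sum_\sigma\frac{f_\vecs(z_{\sigma(1)},\dots,z_{\sigma(p)})}{\Pi}
 \prod_{\nu=n+1}^q\bigl(z_T+z_{\sigma(p+n+1)}+\cdots+z_{\sigma(p+\nu)}\bigr)^{-w_\nu}.
\]
Here $\sigma$ runs over the elements of $\Sigma$ that fix $T$ pointwise; the identity is one of them. Consider a point with $z_T=0$ and $z_\nu=1$ for all $\nu\notin T$. There every summand of the rational function $R$ is regular and takes the same value
\[
 \prod_{\nu=m+1}^p\nu^{-s_\nu}\prod_{\nu=n+1}^q(\nu-n)^{-w_\nu}\ne0.
\]
So $R$ has neither a zero nor a pole along $z_T=0$. Therefore $C/\Pi$ has a pole along $z_T=0$, which contradicts \eqref{eqn:no pole}.
\end{proof}

\begin{exa}
In depth one, $[a]\shuffle[b]$ is a finite sum exactly when $a,b\in\Z$, or $a\in\Z_{\le0}$, or $b\in\Z_{\le0}$. In higher depth, $[\vecw]$ can be a polynomial even though $\vecw$ has a positive entry. For example,
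\[
 [-1,1]=\Sym\frac{z_1}{z_1+z_2}=\frac12\,[0,0].
\]
\end{exa}

\begin{rem}
Theorem \ref{thm:finite} concerns shuffle formulas, that is, identities in $\hatH$. It makes no assertion about further linear relations among the numbers $\deszeta_r(\vecv)$ which come from the kernel of $Z$.
\end{rem}

\end{document}
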